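# Variety-Evasive Subspace Families of Near-Optimal Size from Folding and Local Expansions

Claude

*Autonomous unpublished manuscript*

## Abstract

A family of codimension-$r$ linear subspaces of $\mathbb P^n$ is *variety-evasive* if every variety of degree at most $d$ meets most members of the family in the expected dimension. Such families generalize both hitting sets and lossless rank condensers, and they derandomize Noether normalization. Their size must be at least $N=\binom{d+r}{r}$ and at least $n+1$. Guo, who introduced them, left open the problem of approaching this bound explicitly. Andrews and Garg recently came within a polynomial of it for $d\ge n^{1+\Omega(1)}$.

We construct explicit families whose size is polynomial in the lower bound for all $n$, $r$ and $d$, in every characteristic. For error $\varepsilon$ the size is $N^3\cdot\mathrm{poly}(n,d,1/\varepsilon)$. In characteristic zero we reduce it to $N^{1+\eta}\cdot \mathrm{poly}(n,d,1/\varepsilon)$ for any fixed $\eta>0$, so the exponent of $N$ is essentially optimal.

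The method uses local expansions, as in the list decoding of folded codes by Guruswami and Xing. We fold with an operator that acts diagonally on a local expansion, and we pre-code so that the leading terms of the expansion cannot cancel. The near-linear bound uses a $p$-adic expansion and a count of how often the leading form of a Chow form can change.

## 1 Introduction

Let $\mathbb F$ be an algebraically closed field and let $1\le r\le n$. A variety is a closed subset of $\mathbb P^n$, and its degree is the sum of the degrees of its irreducible components. A linear subspace $W$ of codimension $r$ *evades* a variety $V$ if
$$\dim(W\cap Z)\le \dim Z-r$$
for every irreducible component $Z$ of $V$. When the right side is negative, this means that $W\cap Z$ is empty. A finite multiset of codimension-$r$ subspaces is *$(d,\varepsilon)$-evasive* if every variety of degree at most $d$ is evaded by at least a $1-\varepsilon$ fraction of its members.

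This notion is due to Guo [Guo24]. For $r=n$ the members are points, and the family is a hitting set for forms of degree $d$. For $d=1$ it is a lossless rank condenser, or equivalently a weak subspace design. In general, such a family replaces the instruction "take a generic linear subspace" by a fixed list, chosen without looking at the variety.

Throughout the paper we write
$$N=\binom{d+r}{r}.$$
An evasive family with $\varepsilon<1$ has at least $\max\{N,n+1\}$ members [Guo24]. Indeed, each member meets a fixed $\mathbb P^r$, and any $N-1$ points of $\mathbb P^r$ lie on a hypersurface of degree at most $d$. Also, the $(r-1)$-planes meeting a given member form a hyperplane section of a Grassmannian of dimension $r(n-r+1)\ge n$, and any $n$ such sections have a common point. Guo showed non-constructively that $N+\mathrm{poly}(n,d)$ subspaces suffice for each variety to be evaded by some member. The problem is to approach these bounds with an efficient deterministic construction. Our main result does so for the whole range of parameters.

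**Theorem 1.1** (Main). *Let $1\le r\le n$, $d\ge1$ and $\varepsilon\in(0,1)$. There are deterministic constructions of $(d,\varepsilon)$-evasive families of codimension-$r$ subspaces of $\mathbb P^n$ with the following sizes.*

*(a) In every characteristic, size $N^3\cdot\mathrm{poly}(n,d,1/\varepsilon)$.*

*(b) Size $\mathrm{poly}(N,n,1/\varepsilon)$, with all members defined over any given subfield of $\mathbb F$ that has at least $(2nd/\varepsilon)^C$ elements. Here $C$ is an absolute constant.*

*(c) In characteristic zero, for every fixed $\eta>0$, size $N^{1+\eta}\cdot\mathrm{poly}(n,d,1/\varepsilon)$, with all members defined by integer equations.*

*The equations are computed in time polynomial in $N$, $n$, $1/\varepsilon$ and, in positive characteristic, the logarithm of the characteristic. In (b) we count operations in the subfield. In (c) the polynomials depend on $\eta$.*

Since $d<N$, part (a) is polynomial in the lower bound and in $1/\varepsilon$ for every choice of parameters. Part (c) shows that, in characteristic zero, explicitness costs only a factor $N^\eta\cdot\mathrm{poly}(n,d,1/\varepsilon)$. The same bounds hold for affine varieties and for Noether normalization (Corollary 6.1).

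### 1.1 Prior and related work

For $d=1$, families of polynomial size come from the rank condensers of Gabizon and Raz [GR08] and of Forbes and Shpilka [FS12], and from the subspace designs of Guruswami and Kopparty [GK16]. The last two constructions are based on folded Reed–Solomon codes.

Guo [Guo24] treated general $d$ by constructing hitting sets for Chow forms. For $d=o(n)$ his families have size polynomial in $n^{d\cdot\min\{r,\,n-r+1,\,d\}}$ and $1/\varepsilon$. This is polynomial for constant $d$, but it can be far from the lower bound. For example, when $r=d=\lceil\log_2 n\rceil$ it gives $n^{O(\log^2n)}$, while $N=O(n^2)$. Andrews and Garg [AG26] improved the hitting sets and the resulting families. They come within a polynomial of Guo's lower bound when $d\ge n^{1+\Omega(1)}$. Theorem 1.1(a) removes the restriction on $d$, and Theorem 1.1(c) brings the exponent of $N$ down to $1+\eta$.

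Our proofs use several earlier ideas.

- The use of local expansions follows Guruswami and Xing [GX12], as explained below.
- Reducing the ambient dimension with a rank condenser is a step from [Guo24].
- The leading-term argument of Section 3.3 adapts one of Dvir, Kollár and Lovett [DKL14]. They expand a point in Laurent series, find many coordinates of extremal order, and project to those coordinates. Their goal is a single nonlinear variety that meets all varieties of low degree properly.
- The degeneration of Chow forms into products of minors and binomials belongs to the theory of Chow polytopes of Kapranov, Sturmfels and Zelevinsky [KSZ92]. Fink [Fin13] treats valued fields. We prove the version that we need.

### 1.2 Our techniques

**Algebraic ideas.** The decoder of [GX12] expands an unknown function at a place where the folding automorphism acts diagonally. A global equation can then be analyzed from its lowest-order terms. We similarly expand an unknown point of a variety.

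Encode $x=(x_1,\dots,x_m)$ as the polynomial $g_x(T)=\sum_j x_jT^{w_j}$, and consider the subspaces
$$W_t=\{x:\ g_x(t)=g_x(\gamma t)=\dots=g_x(\gamma^{r-1}t)=0\}.$$
Suppose a variety $Z$ of dimension $r-1$ met every $W_t$. Then it would meet $W_T$ for an indeterminate $T$, and we could expand a common point at $T=0$. The map $T\mapsto\gamma T$ acts diagonally, so the lowest-order terms satisfy a Vandermonde system. Hence at least $r+1$ of the terms $x_jT^{w_j}$ have the same order. These $r+1$ coordinates satisfy an equation of degree $d$ on $Z$. Two monomials of that equation must have equal order, which gives a short integer relation among the exponents $w_j$.

**Pseudorandomness.** As in [GX12], the algebra leaves a structured set of bad cases, and we remove them by pre-coding. Here this means choosing exponents with no short relation. Exponents of size about $N^3$ suffice, and this proves part (a).

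For part (c) we let $t$ range over powers of a prime $p$ and expand $p$-adically. The size of the family then depends on how often a leading form changes, and no longer on the size of the exponents. When $r$ is much larger than $d$, the changes form a walk on multisets of $r$-sets, and we construct exponents for which every such walk is short. Otherwise, a cheap preliminary degeneration confines each component of the variety to few coordinates, and the changes can be counted directly.

### 1.3 Organization

Section 2 defines and constructs separating weights. Section 3 gives the construction that works in every characteristic. Section 4 constructs weights with the extra properties needed for the near-linear bound, which is proved in Section 5. Section 6 completes the proof of Theorem 1.1.

## 2 Separating weights

**Notation.** We put $m=r+d-1$ and $[m]=\{1,\dots,m\}$. An *exponent vector* is an element $a\in\mathbb Z_{\ge0}^m$, and its degree is $|a|=\sum_ia_i$. The *last position* of a nonzero vector is the largest index in its support. For a scalar $t$ and a vector $w$, we write $t^w=(t^{w_1},\dots,t^{w_m})$.

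**Definition 1.** *A vector $w\in\mathbb Z_{\ge0}^m$ is* separating *if $\langle w,a\rangle\ne\langle w,b\rangle$ whenever $a\ne b$ are exponent vectors of degree $d$ supported on a common set of $r+1$ coordinates.*

All of our weight vectors come from one application of the method of conditional expectations.

**Definition 2.** *A* test *of length $j$ consists of an integer threshold $\Delta\ge0$ and nonzero vectors $z_1,\dots,z_j\in\mathbb Z^m$ with distinct last positions. A vector $w$* passes *the test if $|\langle w,z_i\rangle|>\Delta$ for some $i$.*

**Lemma 2.1.** *Let $\Omega$ be a positive integer. Suppose a list of tests $\tau$, with lengths $j_\tau$ and thresholds $\Delta_\tau$, satisfies*
$$\sum_\tau\Big(\frac{2\Delta_\tau+1}{\Omega}\Big)^{j_\tau}<1.$$
*Then a vector $w\in\{0,\dots,\Omega-1\}^m$ passing all the tests can be found in time polynomial in $\Omega$, $m$ and the size of the list.*

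*Proof.* We fix $w_1,\dots,w_m$ in order. Give a vector $z_i$ of a test $\tau$ the value $(2\Delta_\tau+1)/\Omega$ until its last position is fixed. From then on, give it the value $1$ if $|\langle w,z_i\rangle|\le\Delta_\tau$, and $0$ otherwise. Let $P$ be the sum, over all tests, of the product of these values. Initially $P<1$.

Fixing the next coordinate changes at most one factor in each test. At most $2\Delta_\tau+1$ choices of the coordinate make that factor $1$. So a uniformly random choice does not increase $P$ in expectation, and we take a choice that does not increase it. At the end, $P$ is the number of failed tests, so it is $0$. $\square$

**Corollary 2.2.** *A separating vector with entries at most $dN^3$ can be found in time $\mathrm{poly}(N)$. For each $\ell\ge1$, a vector $u\in\{0,\dots,m^{2\ell}\}^m$ such that $\langle u,\cdot\rangle$ is injective on exponent vectors of degree $\ell$ can be found in time $\mathrm{poly}(m^\ell)$.*

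*Proof.* For each pair $a\neq b$ to be separated, use the test of length $1$ with vector $a-b$ and threshold $0$. Since
$$\binom m{r+1}=N\cdot\frac{d(d-1)}{(r+1)(r+d)}\le dN,$$
the first claim involves at most $dN^3$ tests. The second involves at most $m^{2\ell}$. $\square$

## 3 Folded subspaces in arbitrary characteristic

### 3.1 Background on varieties and Chow forms

Let $Z\subseteq\mathbb P^{m-1}$ be irreducible of dimension $r-1$ and degree $e\le d$. We call such a $Z$ a *target*. Its *support* is the set of coordinates that do not vanish identically on it. We use the following standard facts.

**Chow forms** ([GKZ94, Chapters 3 and 4], [Kol96, §I.3]). There is an irreducible polynomial $R_Z(U)$ in the entries of an $r\times m$ matrix $U$ that vanishes exactly when $\ker U$ contains a point of $Z$. It is homogeneous of degree $e$ in each row, is unique up to a scalar, and determines $Z$. It keeps these properties over every algebraically closed extension of $\mathbb F$. The products $\prod_iR_{Z_i}^{e_i}$ with $\sum_ie_i\deg Z_i=e$ form a closed subset of the projective space of polynomials of this multidegree.

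For an $r$-set $B\subseteq[m]$, the *bracket* $[B]$ is the minor of $U$ on the columns in $B$. Brackets are irreducible. Suppose $Z$ is cut out by an irreducible form $g$ inside the coordinate subspace on an $(r+1)$-set $S$. Then Cramer's rule shows that $R_Z$ is obtained from $g$ by substituting $\pm[S\setminus i]$ for $X_i$.

**Projections** [Hei83]. Passing to the closure of a linear image does not increase the degree of an affine variety. A proper affine subvariety of degree at most $d$ lies on a hypersurface of degree at most $d$. Apply this to the affine cone over $Z$, take a nonzero homogeneous part of the equation, and multiply it by a monomial if necessary. We obtain, for every $(r+1)$-set $S\subseteq[m]$, a nonzero form $f_S$ of degree $d$ in the variables $(X_i)_{i\in S}$ that vanishes on $Z$. We fix these forms. Each has at most $N$ terms.

**Linear span** [EH87]. The affine cone over an irreducible projective variety of dimension $r-1$ and degree at most $d$ spans a vector space of dimension at most $r+d-1=m$.

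**Hilbert function** [Cha89]. The restrictions to $Z$ of the forms of degree $\ell$ span a space of dimension at most $e\binom{\ell+r-1}{\ell}$.

### 3.2 Reducing to targets

**Definition 3.** *A multiset $\mathcal U$ of $r\times m$ matrices is* $\delta$-avoiding *if, for every target $Z$, at most a $\delta$ fraction of the $U\in\mathcal U$ satisfy $R_Z(U)=0$.*

To pass from $\mathbb P^n$ to $\mathbb P^{m-1}$ we use the folded rank condenser of [FS12, GK16]. Identify $\mathbb F^{n+1}$ with the polynomials of degree at most $n$. Fix distinct $\beta_0,\dots,\beta_n\in\mathbb F$, and let $\sigma$ be the linear map sending $T^i$ to $\beta_iT^i$. For $s\in\mathbb F$ define
$$E_s(g)=\big(g(s),(\sigma g)(s),\dots,(\sigma^{m-1}g)(s)\big)\in\mathbb F^m.$$

**Lemma 3.1.** *If $Y\subseteq\mathbb F^{n+1}$ is a subspace of dimension $a\le m$, then $E_s$ is injective on $Y$ for all but at most $mn$ values of $s$.*

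*Proof.* Choose a basis $g_1,\dots,g_a$ of $Y$ with distinct lowest terms $T^{i_1},\dots,T^{i_a}$. Consider $\det(\sigma^{b-1}g_c)_{1\le b,c\le a}$. Its coefficient of $T^{i_1+\dots+i_a}$ is the Vandermonde determinant of $\beta_{i_1},\dots,\beta_{i_a}$. So it is a nonzero polynomial of degree at most $mn$, and $E_s$ is injective on $Y$ whenever $s$ is not a root. $\square$

**Lemma 3.2.** *An $\frac{\varepsilon}{2d}$-avoiding family $\mathcal U$ yields a $(d,\varepsilon)$-evasive family in $\mathbb P^n$ of size $\lceil 2dmn/\varepsilon\rceil\cdot|\mathcal U|$.*

*Proof.* Take the subspaces $W=\mathbb P(\ker UE_s)$, where $U\in\mathcal U$ and $s$ ranges over $\lceil 2dmn/\varepsilon\rceil$ distinct field elements. If $UE_s$ has rank less than $r$, use an arbitrary codimension-$r$ subspace instead.

First let $Z\subseteq\mathbb P^n$ be irreducible of dimension $r-1$ and degree at most $d$. Except with probability $\varepsilon/2d$, the map $E_s$ is injective on the span of the cone over $Z$, and then $E_s(Z)$ is a target. Except with further probability $\varepsilon/2d$, the kernel of $UE_s$ contains no point of $Z$. This forces $UE_s$ to have rank $r$. Hence $W$ meets $Z$ with probability at most $\varepsilon/d$.

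Now let $Z$ be a component of an arbitrary variety $V$ of degree at most $d$. If $\dim Z\le r-1$, repeated coning embeds $Z$ in an irreducible variety of dimension $r-1$ and degree at most $\deg Z$. It is enough for $W$ to miss that variety. If $\dim Z\ge r$, take a general linear space $\Lambda$ of codimension $\dim Z-r+1$. Then $Z\cap\Lambda$ has pure dimension $r-1$ and degree at most $\deg Z$. If $W$ misses it, then $W\cap Z$ is disjoint from $\Lambda$, so $\dim(W\cap Z)\le\dim Z-r$.

Thus $W$ evades $V$ as soon as it misses at most $d$ specified irreducible varieties of dimension $r-1$ and degree at most $d$. A union bound finishes the proof. $\square$

### 3.3 The leading terms of a common point

Let $K\supseteq\mathbb F$ be an algebraically closed field with a valuation $\nu$, valuation ring $\mathcal O$ and residue field $\kappa$. A bar denotes reduction to $\kappa$. The *leading form* of a nonzero polynomial over $K$ is obtained by dividing by a coefficient of least valuation and reducing. It is defined up to a nonzero scalar.

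**Lemma 3.3.** *Let $Z$ be a target, let $y\in(K^*)^m$, and let $U\in\mathcal O^{r\times m}$. If $R_Z(U\operatorname{diag}(y))=0$, then there is a nonzero $\xi\in\kappa^m$, supported within the support of $Z$, such that:*

*(i) $\bar U\xi=0$;*

*(ii) for every $(r+1)$-set $S\subseteq\operatorname{supp}\xi$, the leading form of $f_S(X_1/y_1,\dots,X_m/y_m)$ vanishes at $\xi$, and so has at least two terms.*

*Proof.* There is a nonzero $x\in K^m$ on the cone over $Z$ with $U\operatorname{diag}(y)x=0$. Scale $x$ so that $\min_i\nu(y_ix_i)=0$, and let $\xi$ be the reduction of $(y_ix_i)_i$. Reducing the linear equations gives (i). The polynomial in (ii) vanishes at the point $(y_ix_i)_i\in\mathcal O^m$, so its leading form vanishes at $\xi$. A single term in the variables indexed by $S$ cannot vanish there. $\square$

### 3.4 The construction

Fix distinct $\alpha_1,\dots,\alpha_m\in\mathbb F$, and let $A$ be the $r\times m$ matrix whose $i$th column is $(1,\alpha_i,\dots,\alpha_i^{r-1})^{\mathsf T}$. Every bracket of $A$ is nonzero. Hence each nonzero vector in $\ker A$ has at least $r+1$ nonzero entries. When $\alpha_i=\gamma^{w_i}$, the kernel of $A\operatorname{diag}(t^w)$ is the folded subspace $W_t$ of Section 1.2.

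**Theorem 3.4.** *If $w$ is separating and $Z$ is a target, then $R_Z(A\operatorname{diag}(T^w))$ is a nonzero polynomial in $T$ of degree at most $rd\max_iw_i$.*

*Proof.* The degree bound holds because $R_Z$ has total degree $re\le rd$. Suppose the polynomial is zero. Apply Lemma 3.3 over the algebraic closure of $\mathbb F((T))$, with the $T$-adic valuation, $U=A$ and $y=T^w$. The residue field is $\mathbb F$. Since $A\xi=0$, the support of $\xi$ contains an $(r+1)$-set $S$.

If $X^a$ occurs in $f_S$, its coefficient in $f_S(X/y)$ has valuation $-\langle w,a\rangle$. These valuations are distinct because $w$ is separating. So the leading form has a single term, contradicting Lemma 3.3(ii). $\square$

**Corollary 3.5.** *For $\delta\in(0,1)$ there is an explicit $\delta$-avoiding family of size $\lceil rd^2N^3/\delta\rceil$. There is also one of size $\mathrm{poly}(N,1/\delta)$ over any subfield with at least $(2rd/\delta)^{C'}$ elements, for an absolute constant $C'$.*

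*Proof.* Take $w$ from Corollary 2.2. For the first claim, use the matrices $A\operatorname{diag}(t^w)$ for $\lceil rd^2N^3/\delta\rceil$ distinct values of $t$.

For the second claim, choose the $\alpha_i$ in the subfield and put $Q=\lceil 2rd/\delta\rceil$. Write each $w_i$ in base $Q$ with $b=\lceil\log_Q(dN^3+1)\rceil$ digits. Since $N\le2^{r+d}$, we have $b=O(r+d)$. Replace $T^{w_i}$ by the monomial in $T_0,\dots,T_{b-1}$ whose exponents are these digits.

The resulting value of $R_Z$ is a nonzero polynomial, because the substitution $T_c=T^{Q^c}$ turns it into the polynomial of Theorem 3.4. Its total degree is at most $rdbQ$. By the Schwartz–Zippel lemma, we may let the variables range over a grid of side $\lceil rdbQ/\delta\rceil=Q^{O(1)}$. This grid has $(Q^b)^{O(1)}=\mathrm{poly}(N,1/\delta)$ points. $\square$

## 4 Weights with additional structure

This section is purely combinatorial. The walks defined here will describe the successive leading forms of a Chow form.

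### 4.1 Descending walks

A *state* is a multiset of at most $d$ subsets of $[m]$, each of size $r$. Its *weight* under $w$ is the sum of $\sum_{i\in B}w_i$ over its members $B$. For an $(r+1)$-set $S$, the *content of the state at $S$* is the exponent vector $a$, supported on $S$, in which $a_i$ is the multiplicity of $S\setminus i$.

**Definition 4.** *A* step at $S$ *removes some members contained in $S$ and inserts the same number of $r$-subsets of $S$. A* descending walk *is a sequence of steps, each labeled by its set $S$, along which the weight strictly decreases. A* run *is a maximal sequence of consecutive steps with the same label.*

A step that changes the content at $S$ from $a$ to $a'$ has $|a|=|a'|$ and lowers the weight by $\langle w,a'-a\rangle$. In particular, the contents at $S$ during a run at $S$ are all distinct.

Call an exponent vector $a$ *simple* if $|a|\le d$ and $|a|-\max_ia_i\le d/2$. Call a run at $S$ *simple* if its first and last contents at $S$ are simple. When $r\gg d$ there are only about $\sqrt N$ simple vectors. The next lemma shows that a walk cannot keep changing its label without passing through them.

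**Lemma 4.1.** *Among any three consecutive runs, at least one is simple.*

*Proof.* Suppose the middle run, at $S$, is not simple. Then its content at $S$ is not simple at one of its two ends. Let $S'\ne S$ be the label of the run adjacent to that end. At most one $r$-set lies in both $S$ and $S'$. So in the state shared by the two runs, more than $d/2$ members lie in $S$ and not in $S'$. The content at $S'$ therefore has degree less than $d/2$. This degree is constant during the run at $S'$, so that run is simple. $\square$

Long runs are handled by the following observation.

**Lemma 4.2.** *Every set $X\subseteq\{0,\dots,d\}^m$ with $|X|>(d+1)^{j-1}$ contains vectors $a_0,\dots,a_j$ such that $a_1-a_0,\dots,a_j-a_0$ are nonzero and have distinct last positions.*

*Proof.* The case $j=1$ is clear. For $j\ge2$, let $i$ be the last coordinate that is not constant on $X$. Split $X$ by the value of this coordinate, and let $X'$ be a largest class. Then $|X'|>(d+1)^{j-2}$. By induction, $X'$ contains suitable $a_0,\dots,a_{j-1}$, and their differences have last positions less than $i$. Take any $a_j\in X\setminus X'$. $\square$

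### 4.2 Weights for which every walk is short

**Theorem 4.3.** *Let $j\ge1$ and $r\ge2^jd$. In time $N^{O(j)}$ one can find a separating vector $w$, with entries at most $N^{O(1)}$, for which every descending walk has at most $N^{1+3/j}(rd)^{O(j)}$ steps.*

*Proof.* Let $M=\binom{m+d}{d}$ be the number of exponent vectors of degree at most $d$, and let $M_0$ be the number of simple ones. Put
$$H=\max\{M_0^2,\lceil M^{1+1/j}\rceil\},\qquad\Delta=M^2,\qquad\Omega=12H\Delta.$$
We use three kinds of tests, all formed from exponent vectors of degree at most $d$:

1. $a-b$ with threshold $0$, for all $a\ne b$;
2. $a-b$ with threshold $\Delta$, for all simple $a\ne b$;
3. $(a_1-a_0,\dots,a_j-a_0)$ with threshold $\Delta$, whenever these differences are nonzero and have distinct last positions.

Since $(2\Delta+1)/\Omega\le1/(4H)$, the sum in Lemma 2.1 is at most
$$\frac{M^2}{\Omega}+\frac{M_0^2}{4H}+\frac{M^{j+1}}{(4H)^j}\le\frac1{12}+\frac14+\frac14<1.$$
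Let $w$ pass all the tests. The tests of the first kind make it separating.

Every state has weight between $0$ and $rd\Omega$. So a descending walk contains at most $D=rd\Omega/\Delta=12rdH$ disjoint segments on which the weight drops by more than $\Delta$.

By the tests of the second kind, every simple run is such a segment. Lemma 4.1 then shows that there are at most $3D+2$ runs. Cut each run into blocks of $(d+1)^{j-1}$ steps and one shorter remainder. A full block passes through more than $(d+1)^{j-1}$ distinct contents. By Lemma 4.2 and the tests of the third kind, the weight drops by more than $\Delta$ on it. So there are at most $D$ full blocks, and the walk has at most
$$(d+1)^{j-1}(4D+2)\tag{1}$$
steps.

It remains to bound $H$. We have $N\ge(r/d)^d\ge2^{jd}$, so $2^d\le N^{1/j}$. Since $m\le2r$,
$$M=\prod_{i=1}^d\frac{m+i}{i}\le2^dN\le N^{1+1/j}.$$
Thus $M^{1+1/j}\le N^{1+3/j}$. With $h=\lfloor d/2\rfloor$ we have $M_0\le m(d+1)\binom{m+h}{h}$, and
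$$\binom{m+h}{h}^2\le\binom{2m+2h}{2h}\le\binom{2m+d}{d}\le2^dM\le N^{1+2/j}.$$
Hence $H\le m^2(d+1)^2N^{1+3/j}$, and (1) gives the claimed bound. $\square$

## 5 Near-linear size in characteristic zero

### 5.1 Background on the $p$-adic expansion

In this section $\mathbb F$ has characteristic zero. Let $p$ be the least prime greater than $m$, and take $\alpha_i=i$ in the matrix $A$. Then every bracket of $A$ is nonzero modulo $p$.

Extend the $p$-adic valuation of $\mathbb Q$ to a valuation $\nu$ of $\mathbb F$ with value group $\mathbb Q$. To do so, take the Gauss extension along a transcendence basis and then extend to the algebraic closure. The residue field $\kappa$ is algebraically closed. Fix a compatible system of rational powers of $p$ in $\mathbb F$. The valuation and these roots are used only in the analysis.

For a separating vector $w$ and a target $Z$, call an integer $\lambda$ *bad* if
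$$R_Z\big(A\operatorname{diag}(p^{\lambda w})\big)=0.$$
Write $f_S=\sum_ac_{S,a}X^a$. For $v\in\mathbb Q^m$, the coefficient of $X^a$ in $f_S(X/p^v)$ has valuation
$$\nu(c_{S,a})-\langle v,a\rangle.\tag{2}$$

**Lemma 5.1.** *If the support of $Z$ has $r+c$ elements, then at most $\binom{r+c}{r+1}N$ integers are bad.*

*Proof.* Let $\lambda$ be bad, and apply Lemma 3.3 with $K=\mathbb F$, $U=A$ and $y=p^{\lambda w}$. Since $\bar A\xi=0$, the support of $\xi$ contains an $(r+1)$-set $S$. This set lies in the support of $Z$, and the minimum of (2) at $v=\lambda w$ is attained at least twice.

For fixed $S$, the expressions (2) are at most $N$ affine functions of $\lambda$ with distinct slopes. Their minimum is attained more than once at fewer than $N$ points. $\square$

Used directly, this gives about $N^2$ bad integers. We remove the extra factor in two ways, depending on the ratio $r/d$.

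### 5.2 Small degree: from Chow forms to walks

Fix a target $Z$ of degree $e$. For a monomial $\mu$ of $R_Z$, let $\rho_\mu$ be its coefficient, and let $\operatorname{col}(\mu)\in\mathbb Z^m$ list its degrees in the columns of $U$. For $v\in\mathbb Q^m$ put
$$\varphi(v)=\min_\mu\big(\nu(\rho_\mu)+\langle v,\operatorname{col}(\mu)\rangle\big).\tag{3}$$
Let $L_v\in\kappa[U]$ be the reduction of $p^{-\varphi(v)}R_Z(U\operatorname{diag}(p^v))$. Its terms are $\overline{p^{-\nu(\rho_\mu)}\rho_\mu}\,\mu$ for the minimizers $\mu$ in (3). So $L_v$ depends only on the set of minimizers.

A *wall* is a hyperplane of $\mathbb Q^m$ on which the expressions (2) agree for two distinct monomials of some $f_S$. There are finitely many walls, and we identify walls that coincide as sets. For an integer vector $z$, let $z^+$ and $z^-$ denote its positive and negative parts.

**Lemma 5.2.** *(i) If $v$ lies on no wall, then $L_v$ is a scalar times a product of $e$ brackets.*

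*(ii) Suppose $v$ lies on exactly one wall, with primitive integer normal $z$. Then $L_v$ is a scalar times a product of brackets and of binomials*
$$G_{S,\zeta}=\prod_{i\in S}[S\setminus i]^{z_i^+}-\zeta\prod_{i\in S}[S\setminus i]^{z_i^-},$$
*where $|S|=r+1$, $\operatorname{supp}z\subseteq S$ and $\zeta\in\kappa^*$.*

*Proof.* Let $\bar U$ be a zero of $L_v$. We first lift it to a zero of $R_Z(U\operatorname{diag}(p^v))$. Choose $U_0,U_1\in\mathcal O^{r\times m}$ with $\bar U_0=\bar U$ and $L_v(\bar U_0+\bar U_1)\ne0$. The polynomial
$$g(X)=p^{-\varphi(v)}R_Z\big((U_0+XU_1)\operatorname{diag}(p^v)\big)\in\mathcal O[X]$$
has nonzero reduction, and $\bar g(0)=0$. Since $g$ splits over $\mathbb F$, it has a root in the maximal ideal. This root gives the lift.

Apply Lemma 3.3 to the lift to obtain $\xi$. If $|\operatorname{supp}\xi|\le r$, then some bracket vanishes at $\bar U$. Otherwise, every $(r+1)$-set $S\subseteq\operatorname{supp}\xi$ gives a wall through $v$ whose normal is supported in $S$. In case (i) this cannot happen, so every zero of $L_v$ is a zero of a bracket.

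In case (ii), suppose that no bracket vanishes at $\bar U$. Then $|\operatorname{supp}\xi|\ge r+1$, and every $(r+1)$-subset of $\operatorname{supp}\xi$ contains $\operatorname{supp}z$. So $S=\operatorname{supp}\xi$ has exactly $r+1$ elements. The exponents in the leading form of $f_S(X/p^v)$ differ by integer multiples of $z$. As this form vanishes at $\xi$, the value $\xi^z$ lies in a finite subset of $\kappa^*$ that depends only on $S$ and $v$. By Cramer's rule, $\xi$ is proportional to the vector of signed brackets $\pm[S\setminus i]$ of $\bar U$. Also $\sum_iz_i=0$, because $f_S$ is homogeneous. Hence one of finitely many binomials $G_{S,\zeta}$ vanishes at $\bar U$.

Since $z$ is primitive, the forms $X^{z^+}\mp\zeta X^{z^-}$ are irreducible. So each $G_{S,\zeta}$ is the Chow form of an irreducible variety over $\kappa$, and is itself irreducible. By the Nullstellensatz, every irreducible factor of $L_v$ is of the stated kind. In case (i) there are $e$ brackets, because $L_v$ has degree $e$ in each row. $\square$

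**Lemma 5.3.** *Let $w$ be separating. If $Z$ has $b$ bad integers, then there is a descending walk with at least $b$ steps.*

*Proof.* The function $\psi(\lambda)=\varphi(\lambda w)$ is concave and piecewise affine, with rational breakpoints. On an open interval without breakpoints, the set of minimizers in (3) is constant, and so is $L_{\lambda w}$. Because $w$ is separating, each line in direction $w$ meets each wall in one point. Lemma 5.2(i) therefore shows that $L_{\lambda w}$ is a scalar times a product of brackets on the whole interval. Such a product is nonzero at $\bar A$. So every bad integer is a breakpoint of $\psi$.

We now move the line into general position. Choose a small $v_0\in\mathbb Q^m$ such that the line $v_0+\lambda w$ misses every intersection of two distinct walls. This excludes only finitely many proper affine subspaces of choices. The function $\psi_0(\lambda)=\varphi(v_0+\lambda w)$ tends uniformly to $\psi$ as $v_0\to0$. Fix disjoint intervals around the breakpoints of $\psi$. For small enough $v_0$, the function $\psi_0$ is not affine on any of them, so it has at least $b$ breakpoints.

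Between breakpoints of $\psi_0$, the form $L_{v_0+\lambda w}$ is again a fixed scalar times a product of $e$ brackets. By unique factorization, it determines a state.

Give each entry in column $i$ of $U$ the weight $w_i$. Then the weight of a product of brackets equals the weight of its state. At a breakpoint, the leading form $L$ has terms of different weights. Its part of highest weight is the leading form just before the breakpoint. Its part of lowest weight is the leading form just after.

By Lemma 5.2, $L$ is a scalar times a product of brackets and of at least one binomial $G_{S,\zeta}$. The weights of the two terms of such a binomial differ by $|\langle w,z\rangle|\ne0$. So the later state is obtained from the earlier one by replacing, for each binomial factor, the brackets of its heavier term by those of its lighter term. We make these replacements one at a time. Each is a step at the corresponding set $S$, and each lowers the weight. Thus every breakpoint contributes at least one step. $\square$

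### 5.3 Large degree: a preliminary degeneration

Put $\ell=\lceil\sqrt r\rceil$, and let $u$ be the corresponding vector from Corollary 2.2. For a target $Z$, expand at $T=0$:
$$R_Z\big(U\operatorname{diag}(T^u)\big)=T^{k}\big(R_0(U)+TR_1(U)+\cdots\big),\qquad R_0\ne0.\tag{4}$$

**Lemma 5.4.** *The form $R_0$ is a product of at most $d$ Chow forms of targets. Each of these targets has support of size at most $r+c_0$, where*
$$c_0=\min\{d,\lfloor2r(d^{1/\ell}-1)\rfloor\}.$$

*Proof.* For $t\ne0$, the polynomial $R_Z(U\operatorname{diag}(t^u))$ is the Chow form of $\operatorname{diag}(t^u)Z$. The products of Chow forms of total degree $\deg Z$ form a closed set, so the limit $R_0$ is such a product.

The form $R_0$ is homogeneous for the column weights $u$, and hence so is each irreducible factor $R_{Z'}$. Therefore $Z'$ is invariant under all the maps $\operatorname{diag}(t^u)$, and its ideal is spanned by $u$-homogeneous forms. By the choice of $u$, a $u$-homogeneous form of degree $\ell$ is a single term. Since $Z'$ is irreducible, no monomial in the coordinates of its support vanishes on it. So the monomials of degree $\ell$ in these coordinates are linearly independent on $Z'$.

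Let the support have size $r+c$. The bound on the Hilbert function, together with $\ell\le r$, gives
$$d\ \ge\ \binom{\ell+r+c-1}{\ell}\Big/\binom{\ell+r-1}{\ell}=\prod_{i=0}^{\ell-1}\frac{r+c+i}{r+i}\ \ge\ \Big(1+\frac c{2r}\Big)^{\ell}.$$
Also $c\le m-r<d$. Hence $c\le c_0$. $\square$

**Lemma 5.5.** *Fix $\Gamma\ge1$. As $r\to\infty$, uniformly over $d\ge r/\Gamma$,*
$$m^{2\ell}\binom{r+c_0}{r}=N^{o(1)}.$$

*Proof.* Put $q=\ln(1+d/r)$. Then $q\ge\ln(1+1/\Gamma)>0$ and $\ln N\ge rq$. Both $\ln m$ and $\ln d$ are at most $\ln r+q$. It follows that $2\ell\ln m=o(rq)$, and that $\theta=(\ln d)/\ell$ satisfies $\theta=o(q)$.

We may assume $c_0>0$. Put $x=c_0/r$, so that $x\le2(e^\theta-1)\le e^{2\theta}-1$. The entropy bound gives
$$\frac1r\ln\binom{r+c_0}{r}\le\ln(1+x)+x\ln(1+1/x)\le2\theta+\min\{1,\sqrt x\}\le2\theta+2\sqrt\theta.$$
The last inequality uses $x\le4\theta$ for $\theta\le1$. Since $q$ is bounded below, the right side is $o(q)$. $\square$

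### 5.4 Combining the two cases

**Theorem 5.6.** *In characteristic zero, for every fixed $\eta>0$ and every $\delta\in(0,1)$, there is a $\delta$-avoiding family of integer matrices of size $N^{1+\eta}\cdot\mathrm{poly}(r,d,1/\delta)$. It can be computed in time $\mathrm{poly}(N,1/\delta)$.*

*Proof.* Put $j=\lceil3/\eta\rceil$ and $\Gamma=2^j$.

Suppose first that $r\ge\Gamma d$. Take $w$ from Theorem 4.3, and let $b$ be the bound (1). By Lemma 5.3, every target has at most $b\le N^{1+\eta}(rd)^{O(j)}$ bad integers. The matrices $A\operatorname{diag}(p^{\lambda w})$ with $1\le\lambda\le\lceil b/\delta\rceil$ form the required family.

Now suppose that $r<\Gamma d$. By Lemma 5.5, there is an $r_0=r_0(\eta)$ such that $m^{2\ell}\binom{r+c_0}{r}\le N^\eta$ whenever $r>r_0$. If $r\le r_0$, then $N\le(d+1)^{r_0}$ and Corollary 3.5 suffices. Otherwise take $w$ from Corollary 2.2, and use the matrices
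$$A\operatorname{diag}(p^{\lambda w})\operatorname{diag}(t^u)$$
for all integers $\lambda$ and $t$ with
$$1\le\lambda\le\Big\lceil\frac{2d^2N}{\delta}\binom{r+c_0}{r}\Big\rceil,\qquad1\le t\le\Big\lceil\frac{2rd\,m^{2\ell}}{\delta}\Big\rceil.$$

Fix a target $Z$. By Lemmas 5.4 and 5.1, the number of integers $\lambda$ with $R_0(A\operatorname{diag}(p^{\lambda w}))=0$ is at most
$$dN\binom{r+c_0}{r+1}\le d^2N\binom{r+c_0}{r}.$$
For every other $\lambda$, substituting $U=A\operatorname{diag}(p^{\lambda w})$ into (4) gives a nonzero polynomial in $T$ of degree at most $rd\,m^{2\ell}$. So the choices of $\lambda$ and of $t$ each fail with probability at most $\delta/2$. The family has size $O(rd^3N^{1+\eta}/\delta^2)$.

In all cases, $\lambda$, $t$ and the entries of $w$ and $u$ are at most $\mathrm{poly}(N,1/\delta)$. So the matrix entries have $\mathrm{poly}(N,1/\delta)$ bits and can be computed within the stated time. $\square$

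## 6 Evasive families and Noether normalization

*Proof of Theorem 1.1.* Put $\delta=\varepsilon/2d$ and apply Lemma 3.2. The two families of Corollary 3.5 give parts (a) and (b). For (b), we also choose the $\beta_i$ and the values of $s$ in the given subfield. Theorem 5.6 gives part (c).

For (a) we need $\mathrm{poly}(N,n,1/\varepsilon)$ distinct field elements. We use integers if the characteristic is zero or large enough. Otherwise we use a finite field of polynomial size, which can be constructed by exhaustive search. $\square$

**Corollary 6.1.** *With the sizes and running times of Theorem 1.1, one can construct:*

*(i) a family of affine subspaces of $\mathbb A^n$ of codimension $r$ such that every affine variety of degree at most $d$ is evaded by a $1-\varepsilon$ fraction of the members;*

*(ii) a family of linear maps $\mathbb A^{n+1}\to\mathbb A^r$ such that, for every affine variety $V$ of dimension at most $r$ and degree at most $d$, a $1-\varepsilon$ fraction of the maps restrict to finite morphisms on $V$.*

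*Proof.* For (i), take a $(d,\varepsilon/2)$-evasive family in $\mathbb P^n$. With probability at least $1-\varepsilon$, a member evades both the projective closure of the variety and the hyperplane at infinity. Its affine part then has codimension $r$ and evades the variety. Members contained in the hyperplane at infinity are replaced arbitrarily.

For (ii), the part at infinity of the closure of $V$ is a variety in $\mathbb P^n$ of dimension at most $r-1$ and degree at most $d$. A subspace of codimension $r$ that evades it is disjoint from it. A linear map whose projectivized kernel misses the part of $V$ at infinity is finite on $V$. So we may use the defining equations of the members of a $(d,\varepsilon)$-evasive family. $\square$

We close by noting why the near-linear bound does not extend to the algebraic closure of a finite field. The construction of Section 3 uses a valuation only on the auxiliary variable $T$, and it pays for every possible root of a polynomial in $T$. Section 5 pays only for the distinct valuations of the roots, which requires a nontrivial valuation on $\mathbb F$ itself. The algebraic closure of a finite field has none. There our families are within a polynomial of optimal, and reaching the exponent $1+\eta$ remains open.

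## References

[AG26] R. Andrews and A. Garg. An improved construction of variety-evasive subspace families. arXiv:2605.05621, 2026.

[Cha89] M. Chardin. Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique. *Bull. Soc. Math. France* 117, 1989.

[DKL14] Z. Dvir, J. Kollár and S. Lovett. Variety evasive sets. *Computational Complexity* 23, 2014.

[EH87] D. Eisenbud and J. Harris. On varieties of minimal degree (a centennial account). *Proc. Sympos. Pure Math.* 46, 1987.

[Fin13] A. Fink. Tropical cycles and Chow polytopes. *Beiträge zur Algebra und Geometrie* 54, 2013.

[FS12] M. Forbes and A. Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. *STOC*, 2012.

[GK16] V. Guruswami and S. Kopparty. Explicit subspace designs. *Combinatorica* 36, 2016.

[GKZ94] I. Gelfand, M. Kapranov and A. Zelevinsky. *Discriminants, Resultants, and Multidimensional Determinants*. Birkhäuser, 1994.

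[GR08] A. Gabizon and R. Raz. Deterministic extractors for affine sources over large fields. *Combinatorica* 28, 2008.

[Guo24] Z. Guo. Variety evasive subspace families. *Computational Complexity* 33, 2024. Preliminary version in *CCC*, 2021.

[GX12] V. Guruswami and C. Xing. Folded codes from function field towers and improved optimal rate list decoding. *STOC*, 2012.

[Hei83] J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theoretical Computer Science* 24, 1983.

[Kol96] J. Kollár. *Rational Curves on Algebraic Varieties*. Springer, 1996.

[KSZ92] M. Kapranov, B. Sturmfels and A. Zelevinsky. Chow polytopes and general resultants. *Duke Math. J.* 67, 1992.
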